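# Measuring nonclassicality of arbitrary single-mode states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic negativity $\mathcal N$ that a single-mode field can generate at a beam splitter is known to measure the nonclassicality of Gaussian states. We determine what it measures for an arbitrary state. (i) We express the partially transposed output of a balanced beam splitter through the characteristic function of the input. (ii) We prove that every state with $\mathcal N\le\varepsilon$, whatever its energy, lies within Bures distance $(\ln 1/\varepsilon)^{-2+o(1)}$ of a mixture of coherent states. (iii) We construct states showing that the exponent 2 is optimal. In particular, no power of $\mathcal N$ bounds the distance to the classical states.

## 1. Introduction

A state of light is classical if it is a mixture of coherent states. Such a state stays separable when it is mixed with vacuum. Asbóth, Calsamiglia and Ritsch [1] therefore proposed the logarithmic negativity of the output as a computable measure of nonclassicality, the entanglement potential. They left open whether it detects every nonclassical state, since the output might be bound entangled. Distances to the set of classical states [2,3] have no such defect, but they are hard to compute.

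Tasgin [4] obtained the entanglement potential of Gaussian states from $\langle a^2\rangle$ and $\langle a^\dagger a\rangle$, maximized over the beam splitter (see also [1,5]). For other states, Ref. [4] gives only sufficient conditions. These cannot go beyond squeezing, because an unsqueezed state shares its covariance matrix with a classical Gaussian state.

Several results reach further. Nonclassical photon statistics force a negative partial transpose [6]. Sums of squares detect nonclassicality for a class of regular $P$ functions [7], although at fixed degree they can miss it [8]. Frigerio et al. [9] derive general sufficient conditions and lower bounds on negativity from the Narcowich–Wigner spectrum. Lupu-Gladstein et al. [10] show that the balanced beam splitter is optimal for several other entanglement measures.

In this paper we ask how far from classical a state with small entanglement potential can be, and we find the sharp exponent. It originates in a fact about symmetric states of qubits: partial transposition detects all entanglement for three qubits [11], but not for four [12].

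In Sec. 2 we give the explicit form of the measure and state the theorem. In Sec. 3 we construct the extremal examples. In Sec. 4 we prove the bound for all states. Section 5 is a summary.

We know of no earlier upper bound on the distance to the classical states in terms of the entanglement potential that holds for all states. The qualitative question of [1] is settled below by the Bochner criterion [13]. Our contribution is the quantitative bound and its optimality.

## 2. Nonclassicality measure from partial transposition

Throughout, $z=x+iy$ is identified with a point of $\mathbb R^2$, and $|z\rangle=D(z)|0\rangle$ is a coherent state. Positive constants $c,C$ may change from line to line and never depend on the input state.

### 2.1 Two-mode entanglement

Let $\Omega_T[\rho]$ be the partial transpose of the output when $\rho$ meets vacuum at transmissivity $T$. The phase of the beam splitter acts locally and is omitted. The linear map $\Omega_T$ sends $|z\rangle\langle z|$ to the projector onto

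$$v_T(z)=|\sqrt T\,z\rangle\otimes|\sqrt{1-T}\,\bar z\rangle .$$

The logarithmic negativity and the measure of [4] are

$$E_T(\rho)=\ln\|\Omega_T[\rho]\|_1,\qquad \mathcal N(\rho)=\sup_T E_T(\rho).$$

**Explicit form.**— Write $\Omega=\Omega_{1/2}[\rho]$. Let

$$\chi(k)=e^{|k|^2/8}\,\mathrm{Tr}\,\rho D(ik/2),\qquad \gamma(k)=(2\pi)^{-1/2}e^{-|k|^2/4}.$$

Thus $\chi(k)=\int P(z)e^{ik\cdot z}d^2z$ whenever $\rho$ has an integrable $P$ function.

The vectors $v_{1/2}(z)$ span a dense subspace and have overlaps $e^{-|z-z'|^2/2}$. Hence $v_{1/2}(z)\mapsto\gamma(k)e^{ik\cdot z}$ defines a unitary onto $L^2(\mathbb R^2)$. In this representation $\Omega$ has the kernel

$$\Omega(k,k')=\gamma(k)\,\chi(k-k')\,\gamma(k').\tag{1}$$

This is immediate for coherent states. It extends to every $\rho$ because linear combinations of coherent projectors are dense in the trace class, and partial transposition preserves the Hilbert–Schmidt norm. By Bochner's theorem, $\Omega\ge0$ exactly when $\rho$ is classical.

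**Two estimates.**— We say that $g(z)=\int\tilde g(k)e^{-ik\cdot z}d^2k$ has *bandwidth* $K$ if $\tilde g$ is supported in $|k|\le K$. For such a Schwartz function, put $|g\rangle=\tilde g/\gamma$ and $g_\nu=g(\cdot-\nu)$. By (1), $\langle g|\Omega|h\rangle$ is the $P$ average of $\bar gh$, defined through $\chi$. Plancherel's theorem gives

$$\int|g_\nu\rangle\langle g_\nu|\,d^2\nu=M_g,\qquad \mathrm{Tr}\,\Omega M_g=\|g\|_2^2,\tag{2}$$

where $M_g$ is multiplication by $(2\pi)^2|\tilde g|^2/\gamma^2$. The second identity holds when $\Omega$ is trace class, since its kernel is continuous with diagonal $\gamma^2$.

We also have, for trace-class $X$,

$$\|X\|_1\le4\,\|\Omega_{1/2}[X]\|_1.\tag{3}$$

Indeed, $\|X\|_1\le\pi^{-2}\iint|\langle z|X|z'\rangle|$, and

$$\langle z|X|z'\rangle=\big\langle \tfrac z{\sqrt2},\tfrac{\bar z'}{\sqrt2}\big|\,\Omega_{1/2}[X]\,\big|\tfrac{z'}{\sqrt2},\tfrac{\bar z}{\sqrt2}\big\rangle .$$

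Applying the Cauchy–Schwarz inequality to each term of a singular value decomposition gives (3).

### 2.2 Single-mode nonclassicality

The Bures distance $b(\rho,\sigma)$ of two positive trace-class operators is the least distance between their purifications. It is a metric, with the standard properties

$$b^2(\rho,\sigma)\le\|\rho-\sigma\|_1,\qquad b^2\Big(\sum_i\rho_i,\sum_i\sigma_i\Big)\le\sum_i b^2(\rho_i,\sigma_i),\qquad b^2(\rho,\Pi\rho\Pi)\le\mathrm{Tr}(1-\Pi)\rho\tag{4}$$

for any projector $\Pi$. Following [3], let $B(\rho)$ be the infimum of $b(\rho,\sigma)$ over classical states $\sigma$.

**Theorem.**

*(a) For every $0<\eta<1$ there is a constant $C_\eta$ such that every single-mode state with $E_{1/2}(\rho)\le\varepsilon<1$ satisfies*

$$B(\rho)\le C_\eta\,(\ln1/\varepsilon)^{-2+\eta}.$$

*(b) For every sufficiently small $\varepsilon>0$ there is a state with*

$$\mathcal N(\rho)\le\varepsilon,\qquad B(\rho)\ge c\,(\ln1/\varepsilon)^{-2}.$$

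*Consequently, as $\varepsilon\to0$,*

$$\sup\{B(\rho):\mathcal N(\rho)\le\varepsilon\}=(\ln1/\varepsilon)^{-2+o(1)}.$$

Since $\frac12\|\rho-\sigma\|_1\le b(\rho,\sigma)$ for states, part (a) also bounds Hillery's nonclassical distance [2].

Below, $\mathcal P_{a,b}$ is the space of polynomials of degree at most $a$ in $z$ and at most $b$ in $\bar z$. We write $|p|_1$ for the sum of the moduli of the coefficients of $p$. "SOS" means a sum of squares of real polynomials in $x,y$. In bounded degree, these form a closed convex cone.

## 3. Examples on the behavior of $\mathcal N$ and $B$

In this section we prove part (b). We first find a witness that is not SOS, by Hilbert's perturbation method [14]. We then build a signed $P$ function which violates the witness but is positive on squares of small bandwidth. This second idea goes back to Rudin's non-extendable positive definite functions [15].

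### 3.1 A four-photon witness

We construct a nonnegative $F\in\mathcal P_{4,4}$ that is not SOS.

Consider the lines $\mathbb R$ and $e^{i\pi/6}\mathbb R$, both parametrized by $r\in\mathbb R$. Let $q$ be the product of their linear equations. On these lines mark the roots of, respectively,

$$p_1(r)=(r^2-1)(r^2-4),\qquad p_2(r)=(r^2-1)(r-\tfrac12)(r-8).$$

Both quartics are monic, and $p_1(0)=-p_2(0)\ne0$.

There is a real $h\in\mathcal P_{4,4}$ whose restrictions to the lines are $p_1^2$ and $p_2^2$. The prescribed terms of degrees 0 and 8 agree. In any other degree $n$, use $|z|^{n-1}(ax+by)$ or $|z|^{n-2}(ax^2+by^2)$, according to parity.

Suppose a real $k\in\mathcal P_{2,2}$ vanishes at the eight marked points. Its restrictions are $ap_1$ and $ap_2$, where $a$ is its coefficient of $|z|^4$. Evaluation at the origin gives $a=0$, so $k$ is a constant multiple of $q$. The real elements of $\mathcal P_{2,2}$ form a space of dimension nine, so they can take arbitrary values at the eight points. Choose $k$ so that the gradient of $h+qk$ vanishes at all eight, and set

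$$F=h+qk+\Lambda q^2.$$

Near a marked point, use coordinates $(u,q)$ with $u$ along the line. There $h+qk=au^2+O(|uq|+q^2+|u|^3)$ with $a>0$. Hence $F\ge0$ in a fixed neighborhood for all large $\Lambda$. The function $(h+qk)/(1+|z|^2)^4$ is positive on the rest of the two lines and at infinity. By compactness, $F\ge0$ everywhere for large $\Lambda$.

Suppose $F=|\mathbf g|^2$ for a vector $\mathbf g$ of real polynomials. These have degree at most four and vanish at the marked points. Their restrictions are therefore $\mathbf c_1p_1$ and $\mathbf c_2p_2$, and evaluation at the origin gives $\mathbf c_2=-\mathbf c_1$.

Let $\mathbf G(\vartheta)$ be the quartic part of $\mathbf g$ evaluated at $e^{i\vartheta}$. The leading term of $F$ is $|z|^8$, so $|\mathbf G|=1$. Bernstein's inequality gives $|\mathbf G'|\le4$. But $\mathbf G(\pi/6)=-\mathbf G(0)$, and a path on the unit sphere between antipodes has length at least $\pi>4\pi/6$. Thus $F$ is not SOS.

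### 3.2 A signed $P$ function

By separation, there is a functional on polynomials of degree at most eight that is nonnegative on squares and negative on $F$. Represent it by a finite signed measure $\mu_0$ on the unit disc. Put

$$\mu=\mu_0+\beta\,\omega(z)\,d^2z,\qquad \omega(z)=(1+|z|)^{-11},$$

with $\beta>0$ so small that $\mu(F)<0$. Note that $\mu(1)>0$.

We claim that, for some $k_0>0$,

$$\mu(|g|^2)\ge0\quad\text{for every bounded }g\text{ of bandwidth }k_0.\tag{5}$$

Normalize so that $\int|g|^2\omega=1$. Let $\psi$ be a Schwartz function whose Fourier transform equals one on the unit disc. For $k_0\le\kappa\le1$ we have $g=g*\kappa^2\psi(\kappa\,\cdot)$. The Cauchy–Schwarz inequality then gives

$$|\partial^ag(z)|^2\le C_a\,\kappa^{2|a|-9}\qquad(|z|\le1).$$

Taking $\kappa=1$ shows that the Taylor polynomial $p$ of $g$ of degree four has bounded coefficients. Taking $\kappa=k_0$ and $|a|=5$ gives $g=p+O(\sqrt{k_0})$ on the disc. Hence $\mu(|g|^2)\ge\beta-C\sqrt{k_0}$, which proves (5).

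### 3.3 Nearly bound entangled outputs

For large $K$, define

$$X=\int e^{-|z/K|^2}\,|z/K\rangle\langle z/K|\,d\mu(z),\qquad Y=X_-,\qquad \rho=\frac{X+Y}{\mathrm{Tr}(X+Y)},$$

where $X_-\ge0$ is the negative part of $X$. Here $\mathrm{Tr}X\to\mu(1)>0$.

**Negativity.**— Let $u(z)=e^{-|z|^2/2}v_T(z)$, so that

$$\Omega_T[X]=\int|u(z/K)\rangle\langle u(z/K)|\,d\mu(z).$$

The function $u$ extends holomorphically to $(x,y)=\mathbf a+i\mathbf b\in\mathbb C^2$, with

$$\|u\|\le e^{-|\mathbf a|^2+|\mathbf b|^2+(|\mathbf a|+|\mathbf b|)^2/2}\le e^{-|\mathbf a|^2/4+5|\mathbf b|^2/2}.$$

Shifting contours gives $\|\tilde u(k)\|\le Ce^{-|k|^2/10}$. Thus $u(z/K)$ differs from a bounded function of bandwidth $k_0$ by at most $Ce^{-cK^2}$, uniformly in $z$ and $T$. By (5),

$$\mathrm{Tr}\,\Omega_T[X]_-\le Ce^{-cK^2}\qquad(0\le T\le1).$$

At $T=1$ this says $\mathrm{Tr}\,Y\le Ce^{-cK^2}$. In the Fock basis we also have $Y_{jj}\le\|X|j\rangle\|\le C\,3^{-j/2}$. The output of $|j\rangle$ has Schmidt rank at most $j+1$, so

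$$\|\Omega_T[Y]\|_1\le\Big(\sum_j\sqrt{(j+1)Y_{jj}}\Big)^2\le C\sqrt{\mathrm{Tr}\,Y}.$$

Therefore $\mathcal N(\rho)\le Ce^{-cK^2}$.

**Distance.**— Let $W$ be the Hermitian operator on $|0\rangle,\dots,|4\rangle$ with $\langle z|W|z\rangle=e^{-|z|^2}F(z)$. Let $A=\sum_{j\le4}K^{j-4}|j\rangle\langle j|$, which is a contraction. Then

$$\langle z|AWA|z\rangle=K^{-8}e^{-|z|^2}F(Kz)\ge0,$$

so $AWA$ has nonnegative expectation in every classical state $\sigma$. By dominated convergence, for large $K$,

$$\mathrm{Tr}\,\rho AWA\le-cK^{-8},\qquad \mathrm{Tr}\,\rho A^2\le CK^{-8}.$$

Comparing expectations in purifications at distance $b=b(\rho,\sigma)$ gives

$$cK^{-8}\le\|W\|\,b\,(CK^{-4}+b).$$

Hence $B(\rho)\ge cK^{-4}$. Taking $K^2$ proportional to $\ln1/\varepsilon$ proves part (b). ∎

## 4. Nonclassicality bound from the three-qubit criterion

In this section we prove part (a). We cut the state into pieces concentrated in small regions of phase space, and match each piece to a classical one up to three displaced photons. The three-qubit criterion supplies a matching measure, but with no control of its support. The main step is to localize that criterion.

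### 4.1 The criterion and its local form

**Lemma 1** (cf. [11]). *Every nonnegative $f\in\mathcal P_{3,3}$ equals $\sum_{i=1}^6|g_i|^2$ with $g_i\in\mathcal P_{2,1}$.*

*Proof.* Let $L$ be a real functional that is nonnegative on all $|g|^2$ with $g\in\mathcal P_{2,1}$. It is then nonnegative on $|p|^2$ for $p\in\mathcal P_{3,0}$, since one linear factor of $p$ can be conjugated.

Put $u(z)=(1,z)\otimes(1,z,z^2)$. The matrix $L(uu^\dagger)$ and its partial transpose are both positive. In dimension $2\times3$ this implies separability [16]. In any vector of its range, entries belonging to equal powers of $z$ agree. Product vectors with this property are multiples of some $u(z)$ or of $(0,1)\otimes(0,0,1)$. So $L$ is a positive combination of point evaluations and of the coefficient of $|z|^6$, and $L(f)\ge0$. Separation finishes the proof. ∎

**Lemma 2.** *Let $s\ge8$ be an integer and $\mathcal E=|z|^{2s}+|z|^{4s}$. There is a constant $C_s$ such that $f+C_s|f|_1\mathcal E$ is SOS for every $f\in\mathcal P_{3,3}$ that is nonnegative on the unit disc.*

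*Proof.* A nonnegative polynomial in $|z|^2$ is SOS. It follows that $C|p|_1\mathcal E\pm p$ is SOS for every real $p$ whose terms have degrees between $2s$ and $4s$.

Suppose the lemma fails. Then there are $f_n\ge0$ on the disc, with $|f_n|_1=1$ and $f_n\to f$, such that $f_n+n\mathcal E$ is not SOS. We pass to subsequences freely, and all $O$ and $o$ terms refer to $n\to\infty$. The order of vanishing of $f$ at the origin is even.

**Order zero or two.**— In a fixed neighborhood of the origin we can write $f_n=h_n^2+c_n(x)$, with $c_n\ge0$ and with derivatives bounded uniformly in $n$. For order zero, take $h_n=\sqrt{f_n}$. For order two, rotate so that $\partial_y^2f(0)>0$ and apply the Morse lemma in $y$.

Let $\hat h_n,\hat c_n$ be the Taylor polynomials of degree $2s-1$. Then $\hat c_n+Cx^{2s}$ is nonnegative on $\mathbb R$, hence SOS. The remainder $f_n-\hat h_n^2-\hat c_n$ has bounded coefficients and degrees between $2s$ and $4s$. Thus $f_n+C\mathcal E$ is SOS, a contradiction.

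From now on the order is at least four. Then $f=|z|^6\mathsf P(1/z)$, where $\mathsf P$ is a real polynomial of degree at most two on the plane.

**A separating seminorm.**— Choose a functional $L$ on polynomials of degree at most $4s$ that is nonnegative on squares and has $L(f_n)<-nL(\mathcal E)$. Put $\kappa=-L(f_n)/2$ and $\epsilon=n^{-1/(5s)}$. Let $\lambda_\epsilon$ be the uniform probability measure on $|z|\le\epsilon$. For $\deg p\le s$,

$$L(|zp|^2)\le\epsilon^2L(|p|^2)+\epsilon^{2-2s}L(|z^sp|^2),$$

$$L(|z^sp|^2)\le C|p|_1^2\,\kappa/n,\qquad \lambda_\epsilon(|p|^2)\ge c\,\epsilon^{2s}|p|_1^2.$$

Replace $L$ by $L+\kappa\lambda_\epsilon$. We still have $L(f_n)<0$, and the seminorm $\|p\|=L(|p|^2)^{1/2}$ now satisfies

$$\|\bar p\|=\|p\|,\qquad \|zp\|=\|\bar zp\|\le o(1)\|p\|\qquad(\deg p\le s).\tag{6}$$

**A minimal correction.**— Let $t=\sup(-f_n/|z|^6)$. Then $t\le1$, and $t>0$ by Lemma 1. Choose $\delta\to0$ with $|f_n-f|_1=o(\delta^6)$. Among all $\tau\in\mathcal P_{3,3}$ satisfying

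$$0\le\tau\le4(\delta+|z|)^6,\qquad f_n+\tau\ge0\quad\text{on }\mathbb C,\tag{7}$$

choose one that minimizes $L(\tau)$. This set is compact and contains $t|z|^6$.

Put $\sigma=f_n+\tau$ and $\ell^2=L(\tau)$. By Lemma 1, $0\le L(\sigma)<\ell^2$. We will find $\tau'$ satisfying (7) with $L(\tau')=o(\ell^2)$, contradicting minimality.

The function $\sigma/|z|^6$ vanishes at some $z_1$ with $1\le|z_1|\le\infty$, since otherwise $\tau$ could be scaled down. By (7), $\tau\to d|z|^6$ for some $d\ge0$. So $\mathsf P+d$ is a translate of a positive semidefinite quadratic form $\mathsf Q$, centered at $\lim 1/z_1$.

Recall that $\mathsf P\ge0$ outside the unit disc and $f\ne0$. Hence $\mathsf Q\ne0$. If $\mathsf Q$ has rank one, then $\mathsf P=-d$ along a whole line, which forces $d=0$ and $f\ge0$ everywhere. Thus

$$\tau\to0,\qquad t=o(\delta^6)\qquad\text{if }\operatorname{rank}\mathsf Q=1.\tag{8}$$

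Now move $z_1$ to infinity. With $m=1-z/z_1$, identify $p\in\mathcal P_{a,b}$ with the polynomial $p'\in\mathcal P_{a,b}$ defined by $p=m^a\bar m^bp'(z/m)$. This fixes $|z|^6\in\mathcal P_{3,3}$. In the new variable, use the seminorm $\big\||m|^8p'(z/m)\big\|$ on $\mathcal P_{4,4}$. Multiplication by $m$ or $\bar m$ changes norms only by a factor $1+o(1)$, so (6) persists. We drop the primes.

It now suffices to find $\tau'=\sum|G_i|^2$, with each $G_i$ in $\mathcal P_{2,1}$ or $\mathcal P_{3,0}$, such that

$$\tau'\ge t|z|^6\ \text{ for }|z|\ge\tfrac12,\qquad \tau'\le3(\delta+|z|)^6,\qquad \sum\|G_i\|^2=o(\ell^2).\tag{9}$$

By Lemma 1, $\sigma=\sum|g_i|^2$ with $\|g_i\|=O(\ell)$. The zero at infinity removes the term $z^2\bar z$. So every bounded linear combination of the $g_i$ has the form

$$g=(u_1z+u_0)\bar z-R(z),\qquad R=a_2z^2+a_1z+a_0.$$

Since $\sigma=O(\delta^6)$ on $|z|\le\delta^{3/2}$,

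$$u_1,a_2=O(1),\qquad u_0,a_1=O(\delta^{3/2}),\qquad a_0=O(\delta^3).\tag{10}$$

Define

$$J=(u_1z+u_0)\,\bar g+\bar a_2\,\bar z\,g.$$

The terms in $\bar z^2$ cancel, so $J\in\mathcal P_{2,1}$. Its coefficient of $z^2\bar z$ is $|u_1|^2-|a_2|^2$. By (6), $\|J\|=o(\ell)$.

**Rank two.**— The limit $|z|^6\mathsf Q(1/z)$ of $\sigma$ is positive for $z\ne0$. Hence some combination $g$ has $|u_1|^2-|a_2|^2$ bounded away from zero. Dividing $J$ by this number and using (10), we get

$$G=z^2\bar z+o(1)(\delta+|z|)^3,\qquad\|G\|=o(\ell).$$

Then $\tau'=2t|G|^2$ satisfies (9).

**Rank one.**— After a rotation, every $g_i$ tends to a multiple of $z(\bar z-z)$. Normalize one with nonzero limit, and translate $z$ by $O(\delta^{3/2})$, to obtain

$$g=z\bar z-R(z),\qquad a_2\to1,\quad a_1\to0,\quad a_0=O(\delta^3).$$

The translation preserves (6) and (10), and $f_n\ge0$ on $|z|\le1/3$. In place of the first two conditions in (9), we arrange

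$$\tau'\ge2t|z|^6\ \text{ for }|z|\ge\tfrac13,\qquad \tau'\le o(1)(\delta+|z|)^6.\tag{11}$$

For $h=h_0(z)+h_1(z)\bar z\in\mathcal P_{2,1}$, eliminate $\bar z$ by setting

$$h^\sharp=zh-h_1g=zh_0+h_1R.$$

We have $\deg g_i^\sharp\le3$ and $\deg J^\sharp\le4$. Explicitly,

$$J=J_1\bar z-\bar a_0z,\qquad J_1=c_4z^2+c_3z-\bar a_2a_0,$$

where $c_4=1-|a_2|^2$ and $c_3=-\bar a_1-\bar a_2a_1$. In particular $J_1\to0$. By (6), $J^\sharp$ and all the $g_i^\sharp$ have seminorm $o(\ell)$. Let $\theta$ be the largest of $|J^\sharp|_1$ and the $|g_i^\sharp|_1$. We claim that

$$t=O(\theta^2).\tag{12}$$

Fix five values $x\in[1/5,1/4]$. Since $\operatorname{Im}g\to-2xy$, for each of them there is a point $z=x+iy$, with $y\to0$, at which $g$ is real. At these points

$$J^\sharp=(z^2+\bar a_2|z|^2-J_1)\,g=(2x^2+o(1))\,g.$$

Hence $g=O(\theta)$ there. The definition of $g_i^\sharp$ then gives $g_i=O(\theta)$, so $\tau\le\sigma=O(\theta^2)$ at the five points.

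By Lemma 1 and (8), $\tau$ is a sum of six terms $|h|^2$ with $h\to0$. Each quartic $h^\sharp$ is $O(\theta)$ at five separated points, so $|h^\sharp|_1=O(\theta)$. Its coefficient of $z^4$ is $a_2$ times the coefficient of $z^2$ in $h_1$, which is therefore also $O(\theta)$. From $zh=h^\sharp+h_1g$ we obtain

$$|h|\le C\theta|z|^3+o(1)|g|\qquad(|z|\ge\tfrac13).$$

Since $\sigma\ge c|g|^2$, it follows that $f_n=\sigma-\tau\ge-C\theta^2|z|^6$ on this region. This proves (12), and in particular $\theta>0$.

Let $H$ be the polynomial attaining $\theta$, divided by $\theta$. Then $\|H\|=o(\ell/\theta)$, and $H$ has a nonzero limit. There are two possibilities.

*The limit vanishes to order $j\le3$ at the origin.* Factor $H=up$, where $p$ is monic and collects the $j$ roots that tend to zero. Then $u$ has bounded coefficients and $u(0)$ stays away from zero. By (6), $\|p\|\le C\|H\|$. Take $\tau'=3t|z^{3-j}p|^2$. It satisfies (11) by (8), and $L(\tau')=o(\ell^2)$ by (12).

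*The limit is a multiple of $z^4$.* Then $H=J^\sharp/\theta$. With the quadratic $S=-\bar a_0z^2-\bar a_2a_0R$, we have

$$J^\sharp=(c_4z^2+c_3z)R+S,\qquad zJ+\bar a_2a_0\,g=(c_4z^3+c_3z^2)\bar z+S.$$

The first identity gives $|c_4|/\theta\to1$, $c_3=o(\theta)$ and $|S|_1=o(\theta)$. The second then gives $|J|^2+|a_0g|^2\ge c\theta^2|z|^6$ for $|z|\ge1/3$. Take

$$\tau'=Ct\,\theta^{-2}\big(|J|^2+|a_0g|^2\big),$$

with $C$ large enough for the lower bound in (11). By (12), $L(\tau')=o(\ell^2)$. By (8), (10) and (12),

$$\tau'\le Ct(1+|z|)^6+C\delta^6(|z|^2+|g|^2)\le o(1)(\delta+|z|)^6.$$

So every case contradicts minimality. ∎

### 4.2 Filtering the $P$ function

We now prove part (a). Write $\varepsilon=e^{-9K^2}$. Since $B\le\sqrt2$, we may assume $K\ge1$. The hypothesis gives $\mathrm{Tr}\,\Omega_-\le\varepsilon$. We first regularize $P$ by a filter, in the spirit of [17].

Choose real, even Schwartz functions $g,h$ of bandwidths 4 and 1, with $\int g\,e^{ik\cdot z}d^2z=1$ for $|k|\le3$ and with $h(0)=1$. Replace them by $Kg(Kz)$ and $Kh(Kz)$, and put $\psi=gh$. Then $\|\psi\|_1\le C$, and $\int\psi\, e^{ik\cdot z}d^2z=1$ for $|k|\le2K$.

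The Hermitian operator

$$\rho_K=\int\psi(\nu)\,D(\nu)\rho D(\nu)^\dagger\,d^2\nu$$

has the real $P$ function $P_K(\nu)=\langle g_\nu|\Omega|h_\nu\rangle$. Using (2) and $|\Omega|=\Omega+2\Omega_-$,

$$\int|P_K|\le\tfrac12\mathrm{Tr}\,|\Omega|(M_g+M_h)\le C(1+\varepsilon e^{8K^2})\le C.\tag{13}$$

Let $\Pi$ project onto $|k|\le K$. The filter acts on $\Omega$ as a signed average of unitary conjugations, and it fixes $\Pi\Omega\Pi$. By (1), $\mathrm{Tr}(1-\Pi)|\Omega|\le e^{-K^2/2}+2\varepsilon$. So (3) and the Cauchy–Schwarz inequality give

$$\|\rho-\rho_K\|_1\le C\|\Omega-\Pi\Omega\Pi\|_1\le Ce^{-K^2/4}.\tag{14}$$

### 4.3 Classical approximation cell by cell

**Cells.**— Let $\phi$ be a real Schwartz function of bandwidth 1 with $\int\phi^2=1$. For $\nu\in K^{-1}\mathbb Z^2$, put $\phi_\nu(z)=\phi(K(z-\nu))$. Poisson summation gives $\sum_\nu\phi_\nu^2=1$. Thus

$$\rho_K=\sum_\nu D(\nu)X_\nu D(\nu)^\dagger,\qquad X_\nu=\int P_K\,\phi_\nu^2\,|z-\nu\rangle\langle z-\nu|\,d^2z.$$

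Set $r=K^{\eta/2-1}$ and $\zeta=(z-\nu)/r$, and fix an integer $s\ge8/\eta$. Constants may now depend on $\eta$. Define

$$L_\nu(p)=\int P_K\,\phi_\nu^2\,e^{-r^2|\zeta|^2}p(\zeta)\,d^2z,\qquad m_\nu(a)=\int|P_K|\,\phi_\nu^2\,|\zeta|^a\,d^2z.$$

By (13), $\sum_\nu m_\nu(a)\le C_aK^{-\eta a/2}$. The Fock matrix of $X_\nu$ is

$$\langle j|X_\nu|l\rangle=r^{j+l}L_\nu(\zeta^j\bar\zeta^l)/\sqrt{j!\,l!}.\tag{15}$$

**Approximate positivity.**— Let $w$ be the Taylor polynomial of $e^{-r^2|\zeta|^2/2}$ of degree below $2s$. For $\deg p\le2s$, the function $|\phi_\nu wp|^2$ has bandwidth $2K$, where the filter equals one. Hence

$$\int P_K|\phi_\nu wp|^2=\langle\phi_\nu wp|\Omega|\phi_\nu wp\rangle\ge-C|p|_1^2\,n_\nu.$$

Here $n_\nu$ is the sum of $\langle\phi_\nu q|\Omega_-|\phi_\nu q\rangle$ over the monomials $q(\zeta)$ of degree at most $4s$. By Parseval's identity, the lattice version of the integral in (2) equals $K^2M_g$ for functions of bandwidth $K$. So $\sum_\nu n_\nu\le C\varepsilon e^{K^2/2}$.

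Since $|e^{-r^2|\zeta|^2}-w^2|\le C\mathcal E(\zeta)$, we conclude that

$$L_\nu(|p|^2)\ge-Ce_\nu|p|_1^2,\qquad e_\nu=n_\nu+m_\nu(2s)+m_\nu(8s),\qquad \sum_\nu e_\nu\le CK^{-8}.$$

**A matching measure.**— Let $\lambda$ be area measure on the unit disc. Adding $Ce_\nu\lambda$ to $L_\nu$ makes it nonnegative on squares of polynomials of degree at most $2s$. The resulting functional is $O(e_\nu)$ on $\mathcal E$. By Lemma 2, it is at least $-Ce_\nu|f|_1$ on every $f\in\mathcal P_{3,3}$ that is nonnegative on the disc.

For such $f$ we have $\lambda(f)\ge c|f|_1$. Adding a further multiple of $e_\nu\lambda$ therefore gives a functional $L'_\nu$ that is nonnegative on all of them. By the Riesz extension and representation theorems, $L'_\nu$ agrees on $\mathcal P_{3,3}$ with a positive measure $\mu_\nu$ on the closed disc. Its mass is at most $m_\nu(0)+Ce_\nu$.

Let $X'_\nu$ be the matrix (15) with $L'_\nu$ in place of $L_\nu$, restricted to $j,l\le7$. It is positive. The part of $|z\rangle$ with at least $n$ photons has norm at most $|z|^n$, so

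$$\|X_\nu-X'_\nu\|_1\le Cr^8m_\nu(8)+Ce_\nu.\tag{16}$$

Define the unnormalized classical state

$$\sigma_\nu=\int e^{r^2|\zeta|^2}|r\zeta\rangle\langle r\zeta|\,d\mu_\nu(\zeta).$$

The operators $X'_\nu$ and $\sigma_\nu$ have the same block $j,l\le3$. The trace of either one outside this block is at most $Cr^8[m_\nu(0)+m_\nu(8)]+Ce_\nu$. The last inequality in (4) gives

$$b^2(X'_\nu,\sigma_\nu)\le Cr^8[m_\nu(0)+m_\nu(8)]+Ce_\nu.\tag{17}$$

**Summing the cells.**— Put $\sigma=\sum_\nu D(\nu)\sigma_\nu D(\nu)^\dagger$. Equations (4), (14), (16) and (17) yield $b(\rho,\sigma)\le Cr^4$. Normalizing $\sigma$ at most doubles this distance. Therefore

$$B(\rho)\le CK^{-4+2\eta}\le C_\eta(\ln1/\varepsilon)^{-2+\eta},$$

which is part (a). ∎

## 5. Summary

The beam splitter measure of [1,4] controls the nonclassicality of every single-mode state, with no assumption on Gaussianity, purity or energy. A state at Bures distance $B$ from the classical states generates logarithmic negativity at least $\exp(-B^{-1/2-o(1)})$ at a balanced beam splitter, as $B\to0$. There are states for which no beam splitter generates more than $\exp(-cB^{-1/2})$.

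The exponent has a simple origin. Negativity $\varepsilon$ tests the $P$ function down to the length $r\sim(\ln1/\varepsilon)^{-1/2}$. At that scale the test is complete up to three photons and can fail at four, where amplitudes are of order $r^4$.

We have not determined whether the loss $\eta$ in part (a) can be removed. The upper bound also holds for the trace distance, but we prove optimality only for the Bures distance.
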